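\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trad}{trad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quantization of the character trad]{A short proof of Chemla's theorem on the quantization of the character trad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract:}
Chemla proved that if $\Ext^{\bullet}_{A_0}(k,A_0)$ is one dimensional, for a noetherian $k$-algebra $A_0$, then $\Ext^{\bullet}_{A_h}(k[[h]],A_h)$ is free of rank one for every deformation $(A_h,k[[h]])$ of the pair $(A_0,k)$. For quantized enveloping algebras, this quantizes the character $\trad_{\mathfrak g}$. We prove the theorem by dividing the complex that computes $\Ext$ by an acyclic subcomplex, which leaves a single copy of $k[[h]]$. The only limit taken is the sum of a geometric series, and the noetherian hypothesis is not needed. Poincar\'e duality is recovered with the same tools.

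\section{Introduction}

Throughout, $k$ is a field of any characteristic and $K$ stands for $k[[h]]$.

Consider a $k$-algebra $A_0$ acting on $k$ on the left, and suppose that for some integer $d$
\begin{equation}\label{G}\tag{G}
\Ext^i_{A_0}(k,A_0)\simeq
\begin{cases}
k & \text{if } i=d,\\
0 & \text{if } i\neq d.
\end{cases}
\end{equation}
The basic example is the enveloping algebra of a Lie algebra $\mathfrak g$ of dimension $d$. It acts on the right on $\Ext^d$ through $\trad_{\mathfrak g}$, the trace of the adjoint representation ([C1]). The duality properties for quantum groups found in [C2] rest on the following theorem. It is proved in section 5 of that article for $A_0$ noetherian and $k$ of characteristic $0$.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\it Let $A_0$ satisfy \eqref{G}. Let $A_h$ be a deformation of $A_0$, with a $K$-linear action on $K$ that lifts the action of $A_0$ on $k$.

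a) For $i\neq d$, the module $\Ext^i_{A_h}(K,A_h)$ vanishes.

b) The $K$-module $\Omega_{A_h}=\Ext^d_{A_h}(K,A_h)$ is free of rank one, and reduction modulo $h$ gives an isomorphism of right $A_0$-modules $\Omega_{A_h}/h\Omega_{A_h}\simeq\Ext^d_{A_0}(k,A_0)$.}
\medskip

Here is the idea of our proof. Any free resolution of $K$, whatever its ranks, gives a complex $(C,\partial)$ of spaces of power series that computes $\Ext_{A_h}(K,A_h)$. Let $W$ be a complement of the cocycles in $C/hC$. Then $W[[h]]\oplus\partial(W[[h]])$ is an acyclic subcomplex of $C$, and the quotient is $K$, placed in degree $d$. This gives the vanishing, the freeness and the rank at once.

\medskip
\noindent{\bf Remarks:}

1) The only proof of the theorem that we know in the literature is that of [C2], which adapts Schneiders' theory of filtered modules to decreasing filtrations. It shows that $A_h$ is filtered noetherian, constructs a finite free filtered resolution, proves that the dual differentials are strict, compares the cohomology with that of the graded complex, and checks that the coboundaries are closed. None of these steps occurs below. Beyond linear algebra, we use only the definition of $\Ext$ and the long exact sequence of a short exact sequence of complexes.

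2) The device of removing an acyclic subcomplex is classical. It is the way one makes a complex of finite free modules over a local ring minimal; see for instance [J, proposition 2.8]. Our proposition \ref{complex} is that construction, with a geometric series in place of Nakayama's lemma so that infinite ranks are allowed. Its statement is not new. The acyclic case is in [P, lemma 1.3.3], complexes with cohomology at one end are studied in [Sh, 2.1], and the general case follows from the homological perturbation lemma ([Cr, section 2]). Our contribution is the observation that this construction, applied to an arbitrary free resolution, proves the whole theorem.

3) Other standard methods can also be made to give the theorem, but each requires more. To apply the usual Nakayama lemma to the $\Ext$ modules, one first proves that $A_h$ is noetherian, and one still needs a completeness argument in degree $d$. Finiteness can be avoided by developing cohomological completeness ([K-S, 1.5]), or by establishing the identities of the perturbation lemma. Working order by order, one has to lift primitives, lift a cocycle, show that its class generates, and exclude torsion. Below, no cocycle or primitive has to be constructed.

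\medskip
Sections 2 to 4 contain the complete proof. Section 5, which is not needed for it, shows that the Poincar\'e duality of [C2] also follows without filtered modules.

\section{Linear algebra over $k[[h]]$}

A bar denotes reduction modulo $h$, for modules ($\overline V=V/hV$) as well as for elements and maps. A $K$-module is {\it topologically free} if it is isomorphic to the module of power series with coefficients in some $k$-vector space, of any dimension. For such a module we fix an identification $V=\overline V[[h]]$ under which $\bar v$ is the constant term of $v$.

\begin{lemma}\label{inverse}
A $K$-linear map $f:U\to V$ between topologically free modules is bijective as soon as $\bar f$ is.
\end{lemma}

\noindent{\it Proof of the lemma:}
Identify $\overline U$ with $\overline V$ by $\bar f$, and hence $U$ with $V$. Then $f=1-hg$ with $g$ a $K$-linear map, and $\sum_{n\geq 0}h^ng^n$ is inverse to $f$. $\Box$

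\begin{proposition}\label{complex}
Let $(C,\partial)$ be a cochain complex of topologically free $K$-modules.

a) If $H^i(\overline C)=0$, then $H^i(C)=0$.

b) If $H^{d-1}(\overline C)=H^{d+1}(\overline C)=0$, there is a $K$-linear isomorphism $H^d(C)\simeq H^d(\overline C)[[h]]$ under which the natural map $H^d(C)\to H^d(\overline C)$ takes a series to its constant term.
\end{proposition}

\noindent{\it Proof of the proposition:}
In each vector space $\overline C^i$, choose a complement $W^i$ of the cocycles. Inside the cocycles, choose a complement $E^i\simeq H^i(\overline C)$ of the coboundaries. Since $\bar\partial$ maps $W^{i-1}$ bijectively onto the coboundaries of $\overline C^i$, the map
$$
W^{i-1}[[h]]\oplus W^i[[h]]\oplus E^i[[h]]\longrightarrow C^i,
\qquad (u,w,e)\longmapsto \partial u+w+e
$$
is bijective modulo $h$. By lemma \ref{inverse}, it is bijective. Thus, for every $i$, the map $\partial$ is injective on $W^{i-1}[[h]]$ and
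$$
C^i=S^i\oplus E^i[[h]],\qquad\text{where}\quad
S^i=\partial\big(W^{i-1}[[h]]\big)\oplus W^i[[h]].
$$
The element $\partial(\partial u+w)=\partial w$ lies in $S^{i+1}$ and vanishes only if $w=0$. So $S$ is an acyclic subcomplex, and $H^i(C)\simeq H^i(C/S)$. The term of degree $i$ of $C/S$ is $E^i[[h]]$, which proves a).

In case b), the terms of degrees $d\pm1$ of $C/S$ are zero, so $H^d(C)\simeq E^d[[h]]$. This isomorphism sends the class of a cocycle $z=\partial u+w+e$ to $e$. As $\bar z$ is a cocycle, $\bar w=0$, and the class of $\bar z$ is that of $\bar e$. $\Box$

\section{Deformation algebras}

\begin{definition}
By a deformation of a $k$-algebra $A_0$ we mean an associative unital $K$-algebra $A_h$, topologically free over $K$, with an identification of algebras $\overline{A_h}=A_0$.
\end{definition}

As in [C2], $\Ext$ and $\Tor$ are taken in the category of all modules, without any topology.

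\begin{lemma}\label{reduction}
Let $M$ and $N$ be left $A_h$-modules, with $M$ free of $h$-torsion and $N$ topologically free over $K$. Let $L$ be any free resolution of $M$.

a) $\overline L$ is a free resolution of the $A_0$-module $\overline M$.

b) The terms of $C=\Hom_{A_h}(L,N)$ are topologically free, and $f\mapsto\bar f$ induces an isomorphism of complexes $\overline C\simeq\Hom_{A_0}(\overline L,\overline N)$.
\end{lemma}

\noindent{\it Proof of the lemma:}
a) Each $\overline L_i$ is free over $A_0$. As $A_h$ has no $h$-torsion, the sequence $0\to L\xrightarrow{h}L\to\overline L\to0$ is exact. Its long exact sequence gives $H_0(\overline L)=\overline M$, $H_1(\overline L)=\Ker(h:M\to M)=0$, and $H_i(\overline L)=0$ for $i\geq2$.

b) Let $I$ index a basis of $L_i$. A family of power series is the same thing as a power series of families, so
$$
C^i=\prod_I\big(\overline N[[h]]\big)=\Big(\prod_I\overline N\Big)[[h]]
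=\Hom_{A_0}(\overline L_i,\overline N)[[h]].
$$
The constant term of $f\in C^i$ is the reduced map $\bar f$, and $f\mapsto\bar f$ commutes with the differentials. $\Box$

\section{A lift of the character $\trad$}

\begin{theorem}\label{main}
Let $A_0$ satisfy \eqref{G}. Let $A_h$ be a deformation of $A_0$, with a $K$-linear action on $K$ that lifts the action of $A_0$ on $k$.

a) For $i\neq d$, the module $\Ext^i_{A_h}(K,A_h)$ vanishes.

b) The $K$-module $\Omega_{A_h}=\Ext^d_{A_h}(K,A_h)$ is free of rank one, and reduction modulo $h$ gives an isomorphism of right $A_0$-modules $\Omega_{A_h}/h\Omega_{A_h}\simeq\Ext^d_{A_0}(k,A_0)$.
\end{theorem}

\noindent{\bf Notation:} The right actions come from right multiplication on the second argument of $\Ext$. By b), the formula $\omega\cdot a=\theta_{A_h}(a)\,\omega$, for $\omega\in\Omega_{A_h}$, defines a character $\theta_{A_h}:A_h\to K$. It lifts the character by which $A_0$ acts on $\Ext^d_{A_0}(k,A_0)$.

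\medskip
\noindent{\it Example 1:} The cases treated in [C2] are quantized enveloping algebras, quantized function algebras of affine algebraic Poisson groups, and quantum formal series Hopf algebras. For $A_h=U_h(\mathfrak g)$, the character $\theta_{A_h}$ lifts $\trad_{\mathfrak g}$.

\medskip
\noindent{\it Example 2:} Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$, acting trivially on $k$. Then $\Ext^i_{k\Gamma}(k,k\Gamma)\simeq H^i_c(\mathbb R^2,k)$ (see [B, chapter VIII]), so $k\Gamma$ satisfies \eqref{G} with $d=2$. This algebra is not noetherian, because $\Gamma$ has subgroups that are not finitely generated. The theorem nevertheless applies to it.

\medskip
\noindent{\it Proof of theorem \ref{main}:}
Take any free resolution $L$ of $K$ and put $C=\Hom_{A_h}(L,A_h)$. By lemma \ref{reduction}, this is a complex of topologically free modules with
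$$
H^i(C)=\Ext^i_{A_h}(K,A_h),\qquad H^i(\overline C)=\Ext^i_{A_0}(k,A_0).
$$
By \eqref{G} and proposition \ref{complex}, $H^i(C)=0$ for $i\neq d$, $H^d(C)\simeq k[[h]]$, and the map $H^d(C)\to H^d(\overline C)$ is onto with kernel $hH^d(C)$. This map respects the right actions, since $\overline{f\cdot a}=\bar f\cdot\bar a$ for $f\in C^d$ and $a\in A_h$. $\Box$

\medskip
\noindent{\bf Remark:} The same proof applies to any $A_h$-module $M$ without $h$-torsion such that $\Ext^i_{A_0}(\overline M,A_0)=0$ for $i\neq d$. It gives isomorphisms of $K$-modules $\Ext^i_{A_h}(M,A_h)\simeq\Ext^i_{A_0}(\overline M,A_0)[[h]]$ for all $i$.

\section{Application: Poincar\'e duality}

\begin{corollary}\label{Poincare}
In the situation of theorem \ref{main}, suppose that $k$ has a resolution by finitely generated free $A_0$-modules, as it does when $A_0$ is left noetherian. Suppose also that $k$ has finite projective dimension over $A_0$, or that $K$ has finite projective dimension over $A_h$. Then, for every left $A_h$-module $M$ and every $i$, there is a $K$-linear isomorphism
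$$
\Ext^i_{A_h}(K,M)\simeq\Tor^{A_h}_{d-i}(\Omega_{A_h},M).
$$
\end{corollary}

\noindent{\bf Remark:} For $A_0$ noetherian and $K$ of finite projective dimension, this is the duality of [C2, 8.1], and the last step below is the argument given there. The first step is the standard lifting of resolutions, carried out for the Koszul resolution in [C2, 6.2].

\medskip
\noindent{\it Proof of the corollary:}
We first lift the given resolution of $k$. Let $N$ be an $A_h$-module which is topologically free over $K$, and let $p_0:A_0^r\to\overline N$ be an $A_0$-linear surjection. Lift $p_0$ to an $A_h$-linear map $p:A_h^r\to N$. Extend a $k$-linear projection $A_0^r\to\Ker p_0$, coefficient by coefficient, to a map $q:A_h^r\to(\Ker p_0)[[h]]$. By lemma \ref{inverse},
$$
(p,q):A_h^r\longrightarrow N\oplus(\Ker p_0)[[h]]
$$
is bijective. Hence $p$ is onto and split over $K$, and $\Ker p$ is topologically free with reduction $\Ker p_0$. Starting from $N_0=K$ and following the resolution of $k$, we obtain exact sequences
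$$
0\to N_{j+1}\to L_j\to N_j\to0\qquad(j\geq0),
$$
with $L_j$ finitely generated and free over $A_h$, and $N_j$ topologically free over $K$.

Let $n$ be a bound for one of the two projective dimensions in the statement. Then
$$
\Ext^1_{A_h}(N_n,N_{n+1})\simeq\Ext^{n+1}_{A_h}(K,N_{n+1})=0.
$$
This is immediate if $n$ bounds the projective dimension of $K$. If it bounds that of $k$, apply lemma \ref{reduction} and proposition \ref{complex} a). So $N_n$ is a direct summand of $L_n$, and $K$ has a bounded resolution $P$ by finitely generated projective modules.

By theorem \ref{main}, $Q=\Hom_{A_h}(P,A_h)$ is a bounded complex of projective right modules whose only cohomology is $\Omega_{A_h}$, in degree $d$. Therefore $H^i(Q\otimes_{A_h}M)\simeq\Tor^{A_h}_{d-i}(\Omega_{A_h},M)$. Since $Q\otimes_{A_h}M\simeq\Hom_{A_h}(P,M)$, the result follows. $\Box$

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
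\setlength{\parskip}{4pt}

[B] K. S. Brown: {\it Cohomology of groups}, Graduate Texts in Mathematics {\bf 87}, Springer-Verlag (1982).

[C1] S. Chemla: {\it Poincar\'e duality for $k$-$A$ Lie superalgebras}, Bulletin de la Soci\'et\'e Math\'ematique de France {\bf 122} (1994), 371--397.

[C2] S. Chemla: {\it Duality properties for quantum groups}, Pacific Journal of Mathematics {\bf 252} (2011), 313--341. Section numbers refer to the preprint arXiv:0911.2860.

[Cr] M. Crainic: {\it On the perturbation lemma, and deformations}, arXiv:math/0403266.

[J] D. A. Jorgensen: {\it Rank varieties over the generic hypersurface I}, arXiv:2605.17736.

[K-S] M. Kashiwara and P. Schapira: {\it Deformation quantization modules I. Finiteness and duality}, arXiv:0802.1245.

[P] L. Positselski: {\it Weakly curved $A_\infty$-algebras over a topological local ring}, arXiv:1202.2697.

[Sh] B. Shoikhet: {\it Kontsevich formality and PBW algebras}, arXiv:0708.1634.

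\endgroup

\end{document}
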